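\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\calL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Perturbations of Linear Relations and Matrix Pencils]
{A Short Proof of the Finite Rank Perturbation Theorem for Linear Relations
and Matrix Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leben, Mart\'{\i}nez Per\'{\i}a, Philipp, Trunk and Winkler proved that a
$p$-dimensional perturbation of a linear relation $A$ changes the dimension of
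$N(A^{n+1})/N(A^n)$ by at most $(n+1)p$, and that this bound is attained. We
derive their theorem, including its refinement in terms of singular chains, from
one observation: if $C\subset A$, then the codimension of $N(C^n)$ in $N(A^n)$
grows by at most $\dim(A/C)$ when $n$ increases by one. The same observation
lowers their bound for the change of $\dim N(A^n)$ from $n(n+1)p/2$ to the
optimal value $np$.

Their estimates for rank-one perturbations of regular and singular matrix pencils
then follow as special cases of a single inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $P(s)=sE-F$ be a matrix pencil with $E,F\in\C^{d\times d}$. The Jordan chains
of $P$ at a point $\la\in\C$ describe those solutions of the
differential-algebraic equation $E\dot x=Fx$ which are products of $e^{\la t}$
and a polynomial. It is therefore natural to ask how many chains a perturbation
of low rank can create or destroy. For $\la\in\C\cup\{\infty\}$ let
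$\calL_\la^n(P)$ be the span of the vectors in the Jordan chains at $\la$ of
length at most $n$, and put
\[
D_{\la,n}(P):=\dim\frac{\calL_\la^{n+1}(P)}{\calL_\la^{n}(P)}.
\]
If $Q$ has rank one and both $P$ and $P+Q$ are regular, that is, their
determinants do not vanish identically, then $D_{\la,n}(P)$ and $D_{\la,n}(P+Q)$
differ by at most one, see \cite{DDM,T}. The corresponding statement for linear
operators in an arbitrary vector space is the main result of \cite{BLMT}.

Singular pencils were treated by Leben, Mart\'{\i}nez Per\'{\i}a, Philipp, Trunk
and Winkler \cite{L} by means of linear relations. For a linear relation $T$ let
\[
D_n(T):=\dim\frac{N(T^{n+1})}{N(T^n)},
\]
where $N(\cdot)$ is the kernel. They proved in \cite[Theorem 4.5]{L} that, if $A$
and $B$ are one-dimensional perturbations of each other, then $D_n(A)$ is finite
exactly when $D_n(B)$ is, and in this case
\begin{equation}\label{e:intro}
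-1-s_n(B,A)\,\le\,D_n(B)-D_n(A)\,\le\,1+s_n(A,B).
\end{equation}
The numbers $s_n(A,B)$ and $s_n(B,A)$ count certain singular chains, see
\eqref{e:sn} below, and do not exceed $n$. Hence $|D_n(B)-D_n(A)|\le n+1$, and an
example shows that equality can occur. For $Q(s)=w(su^*-v^*)$ and
$\Delta:=D_{\la,n}(P+Q)-D_{\la,n}(P)$ they deduced the following
\cite[Theorem 7.8]{L}:
\begin{itemize}
\item[(i)] $|\Delta|\le1$ if $P$ and $P+Q$ are regular;
\item[(ii)] $-1-n\le\Delta\le1$ if $P$ is regular and $P+Q$ is singular;
\item[(iii)] $-1\le\Delta\le n+1$ if $P$ is singular and $P+Q$ is regular;
\item[(iv)] $|\Delta|\le n+1$ if $P$ and $P+Q$ are singular.
\end{itemize}

The proof in \cite{L} extends the method of \cite{BLMT}. One starts with a family
of Jordan chains, corrects them recursively by shifted copies of one
distinguished chain until they belong to $A\cap B$, and verifies that a suitable
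kind of linear independence survives. A second proof for pencils is due to
Baraga\~na and Roca \cite{BR22}. It improves the bounds and covers all pencils
$Q$ of rank one, but it rests on the complete description of the Kronecker
structure under rank-one perturbations from \cite{BR20,DS}. The results of
\cite{L} are applied to pencils again in \cite{GMPT}, and one-dimensional
perturbations of linear relations in $\C^d$ are characterized in \cite{BMRT}.

Here we prove \eqref{e:intro} and (i)--(iv) without modifying any chain and
without canonical forms. The idea is to compare kernels of equal powers of two
relations, instead of consecutive powers of one relation. Let $C\subset A$ with
$\dim(A/C)=1$, and let $e_n$ be the codimension of $N(C^n)$ in $N(A^n)$. Directly
from the definitions one finds
\begin{equation}\label{e:idea}
e_{n+1}\le e_n+1\qquad\text{and}\qquad D_n(A)-D_n(C)=e_{n+1}-e_n.
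\end{equation}
As $e_0=0$, we get $0\le e_n\le n$, so $D_n(A)-D_n(C)$ lies between $-n$ and $1$.
Taking $C=A\cap B$ and arguing in the same way for $B$ gives the bound $n+1$. The
finer estimate \eqref{e:intro} needs one application of the rank-nullity theorem
in addition.

Codimension counts of this type are not new. The domains of powers of an operator
and of its restriction are compared in \cite{ABPT}, and \cite[Lemma 2.1]{L} is a
similar estimate for spaces of chains, from which $e_n\le n$ can be read off. Our
contribution is to use the one-step inequality in \eqref{e:idea}, which makes the
correction of chains unnecessary.

Section \ref{s:prelim} fixes the notation. The main result, Theorem \ref{t:main},
is proved in Section \ref{s:main}, directly for perturbations of any finite
dimension. In Section \ref{s:sharp} we give a short verification of its
sharpness, and Section \ref{s:pencils} contains the proof of (i)--(iv). The proofs
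use no result from the papers cited above.

\section{Preliminaries}\label{s:prelim}

Let $X$ be a vector space over a field $\K$, and let $n$ always be a nonnegative
integer. Dimensions take values in $\{0,1,2,\ldots\}\cup\{\infty\}$. By a
\emph{linear relation} in $X$ we mean a subspace $T$ of $X\times X$, whose
elements are written $\{x,y\}$. Its kernel, multivalued part and range are
\begin{gather*}
N(T)=\{x:\{x,0\}\in T\},\qquad M(T)=\{y:\{0,y\}\in T\},\\
R(T)=\{y:\{x,y\}\in T\text{ for some }x\}.
\end{gather*}
A tuple $(x_n,\ldots,x_0)$ is a \emph{chain} of $T$ if $\{x_j,x_{j-1}\}\in T$ for
$j=1,\ldots,n$. The linear relation $T^n$ consists of the pairs $\{x_n,x_0\}$
formed by the two ends of such chains; in particular, $T^0$ is the identity. Thus
$N(T^0)=\{0\}$ and
\begin{equation}\label{e:rec}
N(T^{n+1})=\{x:\{x,y\}\in T\text{ for some }y\in N(T^n)\}.
\end{equation}
The subspaces $N(T^n)$ increase with $n$ and with $T$. Since $T^n$ is a subspace
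and $\{x,z\}=\{x,0\}+\{0,z\}$, every pair $\{x,z\}\in T^n$ satisfies
\begin{equation}\label{e:swap}
x\in N(T^n)\quad\Longleftrightarrow\quad z\in M(T^n).
\end{equation}
This remark also underlies \cite[Proposition 3.2]{L}; compare
\cite[Lemma 4.4]{SSW}. We say that $T$ has \emph{no singular chains} if
$N(T)\cap M(T^n)=\{0\}$ for all $n$.

\begin{defn}
Two linear relations $A$ and $B$ in $X$ are \emph{$p$-dimensional perturbations}
of each other if the larger of the codimensions of $A\cap B$ in $A$ and in $B$ is
the finite number $p$.
\end{defn}

For linear relations $A$ and $B$ in $X$ and $C:=A\cap B$ we set
\begin{equation}\label{e:sn}
s_n(A,B):=\dim\frac{U}{U_0},\qquad
\begin{aligned}
U&:=N(C)\cap R(C^n)\cap M(A^n),\\
U_0&:=N(C)\cap M(C^n)=U\cap M(C^n).
\end{aligned}
\end{equation}
Clearly,
\begin{equation}\label{e:sn2}
s_n(A,B)=s_n(A,C)\qquad\text{and}\qquad
s_n(A,B)\le\dim\big(N(A)\cap M(A^n)\big).
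\end{equation}
In \cite{L}, $s_n(A,B)$ is defined as the largest dimension of $\calL\cap M(A^n)$,
where $\calL$ runs through the subspaces of $N(C)\cap R(C^n)$ with
$\calL\cap M(C^n)=\{0\}$. This is the same number. Indeed, each such
$\calL\cap M(A^n)$ is a subspace of $U$ which meets $U_0$ trivially, and a
complement of $U_0$ in $U$ is an admissible $\calL$ contained in $M(A^n)$.

\section{Finite-dimensional perturbations}\label{s:main}

We begin with two relations one of which contains the other.

\begin{lem}\label{l:step}
Let $C\subset A$ be linear relations in $X$ with $a:=\dim(A/C)<\infty$. Then the
numbers $e_n:=\dim\big(N(A^n)/N(C^n)\big)$ satisfy
\[
e_{n+1}\le e_n+a\qquad\text{and}\qquad e_n\le na.
\]
\end{lem}

\begin{proof}
Consider the subspaces
\[
G:=\{\{x,y\}\in A: y\in N(A^n)\},\qquad G_0:=\{\{x,y\}\in C: y\in N(C^n)\}.
\]
By \eqref{e:rec}, the projection onto the first component maps $G$ onto
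$N(A^{n+1})$ and $G_0$ onto $N(C^{n+1})$. Hence $e_{n+1}\le\dim(G/G_0)$. On the
other hand, $G_0$ is the kernel of the linear map
\[
G\to\frac AC\times\frac{N(A^n)}{N(C^n)},\qquad
\{x,y\}\mapsto\big(\{x,y\}+C,\;y+N(C^n)\big),
\]
so $\dim(G/G_0)\le a+e_n$. The second claim follows because $e_0=0$.
\end{proof}

\begin{prop}\label{p:nested}
Let $C\subset A$ be linear relations in $X$ with $a:=\dim(A/C)<\infty$. Then
$s_n(A,C)\le na$. Moreover, $D_n(A)$ is finite if and only if $D_n(C)$ is finite,
and in this case
\[
-s_n(A,C)\,\le\,D_n(A)-D_n(C)\,\le\,a.
\]
\end{prop}

\begin{proof}
Both $N(A^n)$ and $N(C^{n+1})$ lie between $N(C^n)$ and $N(A^{n+1})$. Therefore
\[
D_n(A)+e_n=\dim\frac{N(A^{n+1})}{N(C^n)}=e_{n+1}+D_n(C).
\]
By Lemma \ref{l:step}, $e_n$ and $e_{n+1}$ are finite. This proves the claim on
finiteness and, in the finite case,
\begin{equation}\label{e:basic}
-na\,\le\,D_n(A)-D_n(C)=e_{n+1}-e_n\,\le\,a.
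\end{equation}

It remains to bring in $s_n(A,C)$. The natural map from $N(A^n)/N(C^n)$ to
$N(A^{n+1})/N(C^{n+1})$ has the kernel
\[
K:=\frac{N(C^{n+1})\cap N(A^n)}{N(C^n)},
\]
so that $e_n-e_{n+1}\le\dim K\le e_n\le na$. Thus it suffices to show that $K$ is
isomorphic to the quotient $U/U_0$ in \eqref{e:sn}. Let
\[
H:=\{\{x,z\}\in C^n: z\in N(C),\ x\in N(A^n)\}.
\]
By \eqref{e:swap} for $T=A$, the last condition may be replaced by $z\in M(A^n)$.
Hence $\{x,z\}\mapsto x+N(C^n)$ maps $H$ onto $K$, and $\{x,z\}\mapsto z+U_0$ maps
$H$ onto $U/U_0$. By \eqref{e:swap} for $T=C$, these two maps have the same
kernel, and so $K\cong U/U_0$.
\end{proof}

The main result is now immediate. Its bound $(n+1)p$ depends only on
\eqref{e:basic}, and not on the second half of the preceding proof.

\begin{thm}\label{t:main}
Let $A$ and $B$ be $p$-dimensional perturbations of each other, and let $a$ and
$b$ be the codimensions of $A\cap B$ in $A$ and in $B$, respectively. Then
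$s_n(A,B)\le na$ and $s_n(B,A)\le nb$, and the following statements hold:
\begin{enumerate}
\item[\rm(i)] $D_n(A)$ is finite if and only if $D_n(B)$ is finite. In this case
\[
-a-s_n(B,A)\,\le\,D_n(B)-D_n(A)\,\le\,b+s_n(A,B),
\]
and in particular
\begin{equation}\label{e:main}
|D_n(B)-D_n(A)|\,\le\,(n+1)p.
\end{equation}
\item[\rm(ii)] $\dim N(A^n)$ is finite if and only if $\dim N(B^n)$ is finite. In
this case
\[
-na\,\le\,\dim N(B^n)-\dim N(A^n)\,\le\,nb.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $C:=A\cap B$ and apply Proposition \ref{p:nested} to $C\subset A$ and to
$C\subset B$. In view of \eqref{e:sn2}, this gives the bounds for $s_n$ and the
claim on finiteness in (i), as well as
\[
-s_n(A,B)\le D_n(A)-D_n(C)\le a,\qquad -s_n(B,A)\le D_n(B)-D_n(C)\le b.
\]
Subtraction yields (i). By Lemma \ref{l:step}, the subspace $N(C^n)$ has
codimension at most $na$ in $N(A^n)$ and at most $nb$ in $N(B^n)$, which
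proves (ii).
\end{proof}

For $p=1$, item (i) gives \eqref{e:intro}. Item (ii) bounds the change of
$\dim N(A^n)$ by $np$. This implies the corresponding estimates in
\cite[Theorems 4.4, 4.5 and 6.3]{L}, where the general bound is $n(n+1)p/2$. The
value $np$ is attained already for matrices \cite[Example 2.3]{BLMT}. We also
record two special cases from \cite{L}, the second of which includes operators.

\begin{cor}
Let $A$ and $B$ be $p$-dimensional perturbations of each other, and assume that
$D_n(A)$ is finite.
\begin{enumerate}
\item[\rm(i)] If $A\subset B$, then $-np\le-s_n(B,A)\le D_n(B)-D_n(A)\le p$.
\item[\rm(ii)] If $A$ and $B$ have no singular chains, then $|D_n(B)-D_n(A)|\le p$.
\end{enumerate}
\end{cor}

\begin{proof}
Item (i) is Proposition \ref{p:nested}. In (ii) we have $s_n(A,B)=s_n(B,A)=0$ by
\eqref{e:sn2}, and Theorem \ref{t:main} applies.
\end{proof}

\section{Sharpness of the bound in Theorem \ref{t:main}}\label{s:sharp}

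The next example is modelled on \cite[Example 5.1]{L}. Writing the vectors as
polynomials in two variables allows us to check it for all $n$ at once.

\begin{ex}\label{ex:sharp}
Let $X$ be the space of polynomials $f(r,t)$ over $\K$ of degree at most $n$ in
each variable, and let $X_0:=\{f\in X:f(0,0)=0\}$. Let $S$ be the operator in $X$
which multiplies by $t$ and then deletes the terms containing $t^{n+1}$. Then
$S^nf=t^nf(r,0)$ and $S^{n+1}=0$. Put
\[
W:=\linspan\{r^{i+1}-r^it:0\le i<n\},\qquad W':=W+\linspan\{Sr^n\},
\]
and define
\[
A:=\{\{f,Sf+g\}:f\in X,\ g\in W\},\qquad
B:=\{\{f,Sf+g\}:f\in X_0,\ g\in W'\}.
\]
The pairs $\{f,Sf+g\}$ with $f\in X_0$ and $g\in W$ form a subspace of codimension
at most one in both relations, and $A\ne B$. So $A$ and $B$ are one-dimensional
perturbations of each other. Following a chain for $k$ steps, and using
$SX_0+W'\subset X_0$ in the case of $B$, we find
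\begin{align*}
N(A^k)&=\{f\in X: S^kf\in W+SW+\dots+S^{k-1}W\},\\
N(B^k)&=\{f\in X_0: S^kf\in W'+SW'+\dots+S^{k-1}W'\}.
\end{align*}
In particular, $N(A^{n+1})=X$ and $N(B^{n+1})=X_0$. For $k=n$ the two sums are
\[
V=\linspan\{r^{i+1}t^j-r^it^{j+1}:0\le i,j<n\},\qquad
V'=V+\linspan\{r^nt^j:1\le j\le n\}.
\]

Every element of $V$ becomes the zero polynomial under the substitution $r=t$,
whereas $t^nf(r,0)$ does so only if $f(r,0)=0$. Hence
$N(A^n)=\{f\in X:f(r,0)=0\}$, and $D_n(A)=n+1$.

Any two monomials in $X$ of the same total degree are congruent modulo $V$.
Therefore $V'$ contains all monomials in $X$ of total degree greater than $n$, and
thus it contains $t^nf(r,0)$ for each $f\in X_0$. Hence $N(B^n)=X_0$, and
$D_n(B)=0$.

So equality holds in \eqref{e:main} for $p=1$. Direct sums of $p$ copies of $A$
and of $B$ give equality for every $p$.
\end{ex}

\section{Rank-one perturbations of matrix pencils}\label{s:pencils}

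Let $P(s)=sE-F$ with $E,F\in\C^{d\times d}$. We write $\rank P$ for its rank over
the field $\C(s)$ of rational functions and set
\[
\delta(P):=d-\rank P,
\]
so that $P$ is regular exactly when $\delta(P)=0$. As in \cite{L}, a tuple
$(x_k,\ldots,x_0)$ with $x_0\ne0$ is a \emph{Jordan chain} of $P$ of length $k+1$
at $\la\in\C$ if
\[
(F-\la E)x_0=0,\qquad (F-\la E)x_j=Ex_{j-1},\quad j=1,\ldots,k.
\]
The Jordan chains of $P$ at $\infty$ are those of $sF-E$ at $0$. The spaces
$\calL_\la^n(P)$ and the numbers $D_{\la,n}(P)$ are defined as in the
introduction, with $\calL_\la^0(P)=\{0\}$.

Following \cite{L}, we attach to $P$ the linear relation
\[
E^{-1}F:=\{\{x,y\}\in\C^d\times\C^d:Fx=Ey\}.
\]
The second part of the next lemma uses the classical correspondence between
singular chains and polynomial null vectors, cf.\ \cite[Chapter XII]{G}.

\begin{lem}\label{l:pencil}
For $A:=E^{-1}F$ we have
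\[
\calL_0^n(P)=N(A^n)\qquad\text{and}\qquad
\dim\big(N(A)\cap M(A^n)\big)\le\delta(P).
\]
\end{lem}

\begin{proof}
Both claims are trivial for $n=0$, so let $n\ge1$. The Jordan chains of $P$ at $0$
are the chains $(x_k,\ldots,x_0)$ of $A$ with $0\ne x_0\in N(A)$. Their vectors
satisfy $x_j\in N(A^{j+1})$, hence $\calL_0^n(P)\subset N(A^n)$. Conversely, a
nonzero $x\in N(A^n)$ is the left end of a chain $(x,x_{n-2},\ldots,x_0,0)$ of
$A$. Deleting the zeros at the right end leaves a Jordan chain of length at most
$n$, so $x\in\calL_0^n(P)$.

For $z\in N(A)\cap M(A^n)$ choose a chain $(x_n,\ldots,x_0)$ of $A$ with $x_n=0$
and $x_0=z$. The polynomial $x(s):=\sum_{j=0}^{n-1}s^jx_j$ satisfies $x(0)=z$ and
\[
P(s)x(s)=-Fx_0+\sum_{j=1}^ns^j(Ex_{j-1}-Fx_j)=0.
\]
Linearly independent vectors $z$ lead to polynomials which are linearly
independent over $\C(s)$, because a maximal minor of the matrix with these columns
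is nonzero at $s=0$. As the null space of $P$ over $\C(s)$ has dimension
$\delta(P)$, the second claim follows.
\end{proof}

\begin{thm}\label{t:pencil}
Let $P(s)=sE-F$ and $Q(s)=w(su^*-v^*)$ with $u,v,w\in\C^d$. Then, for all
$\la\in\C\cup\{\infty\}$ and $n\ge0$,
\begin{equation}\label{e:pencil}
-1-\min\{n,\delta(P+Q)\}\,\le\,D_{\la,n}(P+Q)-D_{\la,n}(P)\,\le\,
1+\min\{n,\delta(P)\}.
\end{equation}
In particular, the statements {\rm(i)--(iv)} in the introduction hold.
\end{thm}

\begin{proof}
We may assume that $\la=0$. Indeed, for finite $\la$ replace $F$ by $F-\la E$ and
$v$ by $v-\bar\la u$, and for $\la=\infty$ interchange $E$ with $F$ and $u$ with
$v$. This does not alter the ranks of $P$ and $P+Q$.

The relations $A:=E^{-1}F$ and $B:=(E+wu^*)^{-1}(F+wv^*)$ contain the same pairs
$\{x,y\}$ with $v^*x=u^*y$. Hence $A\cap B$ has codimension at most one in each of
them. By Lemma \ref{l:pencil}, the middle term in \eqref{e:pencil} equals
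$D_n(B)-D_n(A)$. By Theorem \ref{t:main}, \eqref{e:sn2} and Lemma \ref{l:pencil},
\[
s_n(A,B)\le\min\{n,\delta(P)\},\qquad s_n(B,A)\le\min\{n,\delta(P+Q)\}.
\]
Now \eqref{e:pencil} follows from Theorem \ref{t:main}\,(i). Each minimum in
\eqref{e:pencil} is at most $n$, and it vanishes if the respective pencil is
regular. This gives (i)--(iv).
\end{proof}

We close with a remark on the perturbations which are excluded in
\cite[Theorem 7.8]{L}. Bounds for them are already known, see \cite{BR22,GMPT}.

\begin{rem}
Inequality \eqref{e:pencil} also holds for the other type of rank-one pencils,
$Q(s)=(su-v)w^*$. Assume again that $\la=0$, and let $A$ and $B$ be the relations
attached to $P$ and $P+Q$. The subrelations
\[
C:=\{\{x,y\}\in A:w^*x=0\}\qquad\text{and}\qquad C':=\{\{x,y\}\in B:w^*x=0\}
\]
have codimension at most one in $A$ and in $B$, respectively. They contain the
same pairs $\{x,y\}$ with $w^*y=0$, and $w^*$ vanishes on the kernels of all their
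powers. Hence \eqref{e:rec} shows by induction that $N(C^n)=N((C')^n)$ for all
$n$, so $D_n(C)=D_n(C')$. It remains to apply Proposition \ref{p:nested} to
$C\subset A$ and $C'\subset B$, to subtract, and to use \eqref{e:sn2} and
Lemma \ref{l:pencil} as before.
\end{rem}

\end{document}
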